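\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\ob}{\mathrm{ob}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Toric vector bundles, Steinberg symbols, and Murphy's law]{Toric vector bundles, Steinberg symbols, and Murphy's law in dimension three}
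\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Payne proved that moduli schemes of toric vector bundles on toric fourfolds satisfy Murphy's law. In this paper, we show that dimension four is optimal. For toric threefolds, with the fan and the rank arbitrary, Murphy's law fails over $\Z$ and over every algebraically closed field of positive characteristic. We attach a planar system of unipotent wall-crossing factors to each relation among the differentials of the defining equations, and we compute its path-ordered products in a Steinberg group. As applications, we obtain the same restrictions for flag moduli of planar graphs and for representation schemes of orientable 3-manifold groups, and we show that every mod $2$ representation of the fundamental group of a compact 3-manifold lifts modulo $4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

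Let $N$ be a lattice, $\Sigma$ a fan in $N_{\mathbb{R}}$, and $X_\Sigma$ its toric scheme over $\Z$. By the classifications of Kaneyama \cite{Kan} and Klyachko \cite{Kly}, a toric vector bundle of rank $r$ on $X_\Sigma$ is a collection of filtrations of an $r$-dimensional space, one for each ray, which split simultaneously on every cone. The weights of these splittings record the equivariant Chern class $\Psi$ of the bundle. In \cite{Pay}, Payne constructed a fine moduli scheme
$$\M(\Sigma,\Psi)$$
of framed toric vector bundles with class $\Psi$. It is locally closed in a product of flag schemes over $\Z$.

A \emph{singularity type} is a class of pointed schemes for the equivalence relation generated by smooth pointed morphisms. Following Vakil \cite{Vak}, a collection of moduli schemes satisfies \emph{Murphy's law} if every singularity type of finite type over $\Z$ occurs on one of them. Over an algebraically closed field $k$, one asks the same for $k$-points of schemes of finite type over $k$ that are defined over the prime field. Payne \cite[Theorem 4.1]{Pay} proved Murphy's law for rank three bundles on $\mathbb{Q}$-factorial quasiprojective toric fourfolds. N\o dland \cite{Nod} later proved it for smooth projective toric varieties, with the dimension allowed to grow.

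These results use Mn\"ev's theorem, after placing a point-line incidence graph in the link of the fan. They leave open the case of threefolds, where the link is planar. Planarity gives no immediate answer. The rank is unbounded and each ray carries a whole flag, so many subspaces can be transported through a single vertex. The moduli schemes can also be singular and reducible. To our knowledge, no restriction on their singularities has appeared in the literature. The goal of this paper is to find one.

Let $k$ be algebraically closed of characteristic $p$, let $P=W(k)[[y_1,\dots,y_n]]$, and let $\varphi$ be the Frobenius lift with $\varphi(y_i)=y_i^p$. Put $\delta(h)=(\varphi(h)-h^p)/p$. We call a scheme of finite type over $\Z$ \emph{$\delta$-closed at $p$} if each of its completed local rings $P/I$ over $W(k)$ satisfies
\begin{equation}\label{eqn:delta}
h\in I\ \text{ and }\ \frac{\partial h}{\partial y_1},\dots,\frac{\partial h}{\partial y_n}\in I+pP\quad\Longrightarrow\quad\delta(h)\in I+pP.
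\end{equation}
We can now state our main theorem.

\begin{theorem}[=Theorem \ref{thm:main}]
If $\dim X_\Sigma\leq 3$, then $\M(\Sigma,\Psi)$ is $\delta$-closed at every prime.
\end{theorem}

The fan need not be complete or simplicial. Condition \eqref{eqn:delta} is invariant under smooth morphisms, and there are explicit rings that violate it. This settles the question in dimension three.

\begin{corollary}[=Corollary \ref{cor:murphy}]
Murphy's law fails for the schemes $\M(\Sigma,\Psi)$ with $\dim X_\Sigma\leq3$. More precisely, for every prime $p$:
\begin{enumerate}
\item No local ring of $\M(\Sigma,\Psi)$ is annihilated by $p$. In particular, every generically reduced irreducible component dominates $\Spec\Z$.
\item The singularity type of $\Spec\Z[p^{1/p}]$ at the prime above $p$ does not occur.
\item There is an explicit finite local $\F_p$-algebra $A_p$ whose singularity type does not occur on $\M(\Sigma,\Psi)_k$ for any algebraically closed field $k$ of characteristic $p$.
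\end{enumerate}
\end{corollary}

The same argument produces liftings, with no vanishing assumption on the obstruction space.

\begin{corollary}[=Corollary \ref{cor:lift}]
Let $\mathcal{E}$ be a toric vector bundle on a toric variety of dimension at most three over a perfect field $k$ of characteristic $p$. Then $\mathcal{E}$ lifts to a toric vector bundle over $W_2(k)$ if it is a smooth point of $\M(\Sigma,\Psi)_k$. If $p=2$, it always lifts.
\end{corollary}

Let us outline the proof. An element $h$ as in \eqref{eqn:delta} gives a $1$-cycle with nilpotent matrix coefficients on a planar graph. As in the Maxwell--Cremona correspondence for stresses, such a cycle has a potential on the complementary regions. The potential defines a vector field on the moduli scheme. Its flow, which exists modulo $t^p$, turns the cycle into a consistent system of unipotent wall-crossing factors. Each factor has two natural lifts to a Steinberg group, one from either end of its wall. The product of all the discrepancies is trivial in $K_2$, and an explicit Steinberg symbol evaluates this product as $-\delta(h)$.

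The use of $K_2$ to constrain three-dimensional moduli problems is well established; see Dimofte--Gabella--Goncharov \cite{DGG}. The main term of our symbol is \"Unver's expression \cite{Unv} for Kontsevich's $1\frac12$-logarithm \cite{Kon}. Its Witt vector correction is of the kind found in Kato's syntomic symbols \cite{Kat}. We verify directly the one identity that we need.

In Section \ref{sec:app} we give two applications. The first includes the framed flag moduli that Casals and Zaslow \cite{CZ} attach to $N$-graphs on the sphere.

\begin{theorem}[=Theorem \ref{thm:planar}]
The scheme of flags at the vertices of a finite planar graph, with prescribed relative positions along its edges, is $\delta$-closed at every prime.
\end{theorem}

The second concerns local systems. Conti, Demarche and Florence \cite{CDF} proved that mod $p$ representations of orientable surface groups lift modulo $p^2$. De Clercq \cite{DC} found representations of $\Z^d$ that do not lift, for $p=3$, $d\geq3$ and for $p=2$, $d\geq4$.

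\begin{theorem}[=Theorem \ref{thm:3mfd}]
Let $Y$ be a compact connected 3-manifold, possibly with boundary. If $Y$ is orientable or $p=2$, then $\Hom(\pi_1Y,\GL_r)$ is $\delta$-closed at $p$. Every finite-dimensional representation of $\pi_1Y$ over a perfect field $k$ of characteristic $2$ lifts to $W_2(k)$.
\end{theorem}

Our obstruction is arithmetic. We do not decide whether every singularity type defined over $\mathbb{Q}$ occurs in characteristic zero, or whether Murphy's law holds for toric threefolds after discarding nilpotents.

\subsection*{Organization} Section \ref{sec:moduli} presents the moduli schemes by planar graphs, and Section \ref{sec:delta} studies condition \eqref{eqn:delta}. The Steinberg symbol is built in Section \ref{sec:symbol} and the wall-crossing factors in Section \ref{sec:walls}. They are combined in Section \ref{sec:main} to prove Theorem 1.1 and its corollaries. Section \ref{sec:app} contains examples and the proofs of Theorems 1.4 and 1.5.

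\section{Toric vector bundles via wall-crossing and Steinberg symbols}

Fix a prime $p$ and put $C(a,b)=((a+b)^p-a^p-b^p)/p\in\Z[a,b]$. For an $\F_p$-algebra $O$, the ring $W_2(O)$ consists of pairs, with
$$(a,c)+(b,d)=(a+b,\,c+d-C(a,b)),\qquad(a,c)(b,d)=(ab,\,a^pd+b^pc).$$
The elements $V(c)=(0,c)$ form an ideal of square zero. We apply $V$ to matrices entry by entry, and $X^{(p)}$ is the matrix of $p$-th powers of the entries of $X$.

\subsection{Moduli schemes and planar flag systems}\label{sec:moduli}

Flags are flags of direct summands of a free module of rank $r$. For a flag $F$, let $\n(F)$ be the module of endomorphisms that preserve $F$ and induce zero on its graded pieces. The trace pairing identifies $\n(F)$ with the cotangent space of the flag scheme at $F$. A \emph{coordinate flag} is a flag whose members are spanned by standard basis vectors. For such a flag, $\n(F)$ is spanned by some of the matrix units $E_{ij}$.

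\begin{definition}\label{def:system}
A \emph{planar flag system} $\Gamma$ of rank $r$ consists of the following data.
\begin{enumerate}
\item A finite bipartite graph embedded in the oriented sphere $S^2$. Its edges are called \emph{walls}, and each wall $w$ is oriented from a white vertex $\sigma(w)$ to a black vertex $\rho(w)$.
\item A partial flag scheme $\Fl_\rho$ of $\Z^r$ for each black vertex $\rho$.
\item A coordinate flag $C_w\in\Fl_{\rho(w)}(\Z)$ for each wall $w$.
\end{enumerate}
We require \emph{convexity}: for every white vertex $\sigma$ and all $i,j$, the walls $w$ at $\sigma$ with $E_{ij}\notin\n(C_w)$ are consecutive in the cyclic order around $\sigma$. We define
$$\M(\Gamma)\subset U:=\prod_\rho\Fl_\rho\times\prod_\sigma\GL_r$$
to be the closed subscheme of tuples $(F_\rho,b_\sigma)$ with $b_{\sigma(w)}C_w=F_{\rho(w)}$ for all $w$.
\end{definition}

Convexity is automatic at a white vertex of valency at most three.

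We recall the description of $\M(\Sigma,\Psi)$ from \cite[Section 3]{Pay}. The class $\Psi$ assigns to each maximal cone $\sigma$ integral linear functions $u^\sigma_1,\dots,u^\sigma_r$ on $\sigma$, and these multisets agree on common faces. For a ray $\rho\subset\sigma$ with primitive generator $v_\rho$, let $C_{\sigma\rho}$ be the coordinate flag whose $m$-th member is spanned by the basis vectors with $u^\sigma_j(v_\rho)\geq m$. Its type depends only on $\rho$. A point of $\M(\Sigma,\Psi)$ with values in a scheme $T$ is a family of flags $(F_\rho)$ of $\mathcal{O}_T^r$ with the following property: for each maximal cone $\sigma$ there is, locally on $T$, a matrix $b_\sigma\in\GL_r$ with $b_\sigma C_{\sigma\rho}=F_\rho$ for all $\rho\subset\sigma$.

\begin{lemma}\label{lem:toric_system}
If $\dim X_\Sigma\leq3$, there are a planar flag system $\Gamma$ and a smooth surjection $\M(\Gamma)\to\M(\Sigma,\Psi)$.
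\end{lemma}
\begin{proof}
Embed $N_{\mathbb{R}}$ in $\mathbb{R}^3$ and intersect $\Sigma$ with the unit sphere. The rays give the black vertices. Put a white vertex in the relative interior of each maximal cone of dimension at least two, join it to the rays of that cone by geodesic arcs, and label these walls by the flags $C_{\sigma\rho}$.

We have $E_{ij}\notin\n(C_{\sigma\rho})$ exactly when $(u^\sigma_i-u^\sigma_j)(v_\rho)\leq0$. The vertices of a convex polygon that lie in a closed half-plane are consecutive, so convexity holds.

Forgetting the $b_\sigma$ makes $\M(\Gamma)$ a Zariski torsor over $\M(\Sigma,\Psi)$ under $\prod G_\sigma$, where $G_\sigma$ is the common stabilizer of the flags $C_{\sigma\rho}$. The group $G_\sigma$ is open in a coordinate subspace of $\Mat_r$, hence smooth over $\Z$.
\end{proof}

\subsection{\texorpdfstring{$\delta$}{delta}-closed schemes}\label{sec:delta}

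Let $k$ be algebraically closed of characteristic $p$ and let $W=W(k)$. Let $P$, $\varphi$ and $\delta$ be as in the introduction. We have
$$\delta(a+b)=\delta(a)+\delta(b)-C(a,b),\qquad\delta(ab)=a^p\delta(b)+\delta(a)\varphi(b).$$
So for every quotient $O$ of $P/pP$, the map
\begin{equation}\label{eqn:psi}
\psi:P\to W_2(O),\qquad h\mapsto(h,\delta(h)),
\end{equation}
is a ring homomorphism. For a proper ideal $I\subset P$ put $\bar I=I+pP$. The map $\delta:I\to P/\bar I$ is additive and satisfies $\delta(ah)=a^p\delta(h)$.

\begin{lemma}\label{lem:invariance}
Condition \eqref{eqn:delta} depends only on the $W$-algebra $R=P/I$. It holds for $R$ if and only if it holds for $R[[y]]$.
\end{lemma}
\begin{proof}
Let $\mathfrak{d}(I)$ be the set of $h\in I$ whose partial derivatives all lie in $\bar I$. It is independent of the coordinates. Other coordinates give a Frobenius lift $\varphi'$ with $\varphi'(y_i)=y_i^p+pc_i$, and Taylor's formula gives
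$$\delta'(h)\equiv\delta(h)+\sum_ic_i(\partial h/\partial y_i)^p\pmod p.$$
So $\delta'\equiv\delta$ modulo $\bar I$ on $\mathfrak{d}(I)$, and \eqref{eqn:delta} is independent of the coordinates.

Any two presentations of $R$ become isomorphic after repeatedly replacing $(P,I)$ by $(P[[y]],I')$ with $I'=(I,y)$. We have $\mathfrak{d}(I)\subset\mathfrak{d}(I')$. Conversely, if $h'\in\mathfrak{d}(I')$, then $h=h'|_{y=0}$ lies in $\mathfrak{d}(I)$ and $\delta(h')\equiv\delta(h)$ modulo $y$. This proves the first claim.

For $I''=IP[[y]]$, the set $\mathfrak{d}(I'')$ consists of the series $\sum h_jy^j$ with all $h_j\in\mathfrak{d}(I)$. For such a series, $\delta(\sum h_jy^j)\equiv\sum\delta(h_j)y^{pj}$ modulo $\bar I''$. This proves the second claim.
\end{proof}

\begin{definition}
A scheme $M$ of finite type over $\Z$ is \emph{$\delta$-closed at $p$} if \eqref{eqn:delta} holds for the completed local ring of $M_{W(k)}$ at $x$, for every algebraically closed $k$ of characteristic $p$ and every $x\in M(k)$.
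\end{definition}

By Lemma \ref{lem:invariance}, this property passes in both directions along smooth surjections. Since smooth morphisms are open, being $\delta$-closed in a neighbourhood of a point is a property of its singularity type.

Next we construct the algebra $A_p$. For a power $q$ of $p$, let $s_j$ be the $j$-th elementary symmetric polynomial in $2q-1$ variables, and define the graded algebra
$$B_q:=\F_p[x_1,\dots,x_{2q-1}]/(x_1^2,\dots,x_{2q-1}^2,\,s_1,\dots,s_{q-1}).$$
It vanishes in degrees at least $2q$.

\begin{lemma}\label{lem:symmetric}
The element $s_q$ is nonzero in $B_q$. If $q\geq3$, all partial derivatives of $s_q$ vanish in $B_q$.
\end{lemma}
\begin{proof}
Work modulo the $x_i^2$, and consider the functional that sums the coefficients of a form of degree $q$. On the product of $s_j$ and a squarefree monomial of degree $q-j$, it takes the value $\binom{q-1+j}{j}$. This is the coefficient of $T^j$ in $(1-T)^{-q}\equiv(1-T^q)^{-1}$. It is therefore $0$ for $0<j<q$ and $1$ for $j=q$, which proves the first claim. The second follows from $\partial s_q/\partial x_i\equiv s_{q-1}-x_is_{q-2}$ modulo $x_i^2$.
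\end{proof}

Take $2p-1$ copies of $B_{p^2}$ in disjoint sets of variables. Let $f_i$ be the integer polynomial $s_{p^2}$ in the $i$-th set, and put
$$f:=f_1+\dots+f_{2p-1},\qquad A_p:=B_{p^2}^{\otimes(2p-1)}/(f).$$

\begin{proposition}\label{prop:consequences}
Suppose that $R=P/I$ satisfies \eqref{eqn:delta}.
\begin{enumerate}
\item $p\neq0$ in $R$, and $R\not\cong W[[y]]/(y^p-p)$.
\item If $R/pR$ is regular, then $R/p^2R$ is a power series ring over $W_2(k)$.
\item $R/pR$ is not isomorphic to a power series ring over $A_p\otimes k$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The elements $p$ and $y^p-p$ have derivatives divisible by $p$. Applying $\delta$ to either gives a unit.

(2) Choose a presentation with $P/pP\cong R/pR$, so that $\bar I=pP$. If $pa\in I$, then \eqref{eqn:delta} gives $a^p\equiv\delta(pa)\equiv0$ modulo $p$. So $a\in pP$, and $I\subset p^2P$.

(3) Suppose otherwise. Choose a presentation of $R$ that lifts the given presentation of $(A_p\otimes k)[[y_1,\dots,y_m]]$. Then $f+pa\in I$ for some $a\in P$. By Lemma \ref{lem:symmetric}, the partial derivatives of this element lie in $\bar I$. Hence
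$$\delta(f)+a^p\equiv\delta(f+pa)\equiv0\pmod{\bar I}.$$
Set the $y_j$ to zero. Every $p$-th power in $A_p\otimes k$ is a constant, and $\delta(f)$ has no constant term. So $\delta(f)=0$ in $A_p$.

We show that this is false. In $B_{p^2}$ we have $f_i^2=0$ and $\delta(f_i)=0$ for degree reasons. The multinomial formula and Wilson's theorem give
$$\delta(f)=\sum_i\delta(f_i)-\frac{f^p-\sum_if_i^p}{p}=s_p(f_1,\dots,f_{2p-1})\quad\text{in }A_p.$$
By Lemma \ref{lem:symmetric}, there is a graded linear map $\pi:B_{p^2}\to\F_p[\xi]/(\xi^2)$, where $\deg\xi=p^2$, with $\pi(1)=1$ and $\pi(s_{p^2})=\xi$. For degree reasons, $\pi(s_{p^2}b)=\xi\pi(b)$ for all $b$. The tensor power of $\pi$ therefore sends multiples of $f$ to multiples of $\xi_1+\dots+\xi_{2p-1}$, and it induces a linear map $A_p\to B_p$. This map sends $\delta(f)$ to $s_p$, which is nonzero by Lemma \ref{lem:symmetric}.
\end{proof}

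For $p=2$ we will also use a pointwise version of \eqref{eqn:delta}. Write $h(0)$ for the image of $h\in P$ in $k$.

\begin{lemma}\label{lem:pointwise}
Suppose that $\delta(h)(0)=0$ for every $h\in I$ with $(\partial h/\partial y_i)(0)=0$ for all $i$. Then $P/I\to k$ lifts to $W_2(k)$.
\end{lemma}
\begin{proof}
The maps $h\mapsto\delta(h)(0)$ and $h\mapsto((\partial h/\partial y_i)(0)^p)_i$ on $I$ are additive and $p$-linear. The first vanishes on the kernel of the second. As $k$ is perfect, there are $c_i\in k$ with $\delta(h)(0)=\sum c_i(\partial h/\partial y_i)(0)^p$ for all $h\in I$. Take $O=k$ in \eqref{eqn:psi}. The map
$$h\mapsto\psi(h)-V\Big(\sum_ic_i(\partial h/\partial y_i)(0)^p\Big)$$
differs from $\psi$ by a derivation into $V(k)$. So it is a ring homomorphism, and it kills $I$.
\end{proof}

\subsection{A Steinberg symbol}\label{sec:symbol}

Let $S$ be a commutative local ring. The Steinberg group $\St(S)$ has generators $x_{ij}(a)$ and is a central extension of the stable group $\SL(S)$ by $K_2(S)$. If $g,g'\in\SL(S)$ commute, the commutator of their lifts is an element $g\star g'\in K_2(S)$. We use the following facts. The first three are in \cite[\S\S8--9]{Mil} and the last is in \cite{vdK}.
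\begin{enumerate}
\item[(K1)] The pairing $\star$ is bimultiplicative and invariant under conjugation. On diagonal matrices it is a product of Steinberg symbols: $\diag(u_i)\star\diag(v_i)=\prod_i\{u_i,v_i\}$.
\item[(K2)] A lift of a monomial matrix conjugates the generators $x_{ij}(a)$ by the same formula as it conjugates the elementary matrices.
\item[(K3)] The subgroup generated by the $x_{ij}(a)$ with $i<j$ maps injectively to $\SL(S)$.
\item[(K4)] If the residue field of $S$ is infinite, $K_2(S)$ is the abelian group generated by the symbols $\{f,g\}$ with $f,g\in S^\times$, subject to bimultiplicativity and to $\{f,g\}=1$ when $f+g=1$.
\end{enumerate}

From now on, $O$ is a local $\F_p$-algebra with infinite residue field, and
$$S:=W_2(O)\times_OO[t]/(t^p)=W_2(O)\oplus Ot\oplus\dots\oplus Ot^{p-1}.$$
This is a local ring with the same residue field, and $t\cdot V(O)=0$ in it. A unit $f\in S^\times$ factors uniquely as $f=(a,c)\cdot f^\circ$ with $(a,c)\in W_2(O)^\times$ and $f^\circ\in1+tS$. Let $L(T)=\sum_{m=1}^{p-1}(-1)^{m-1}T^m/m$. The formulas
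$$\varepsilon(f):=c/a^p,\qquad\sum_{i=1}^{p-1}\ell_i(f)t^i:=L(f^\circ-1)$$
define homomorphisms $\varepsilon,\ell_1,\dots,\ell_{p-1}$ from $S^\times$ to the additive group $O$.

\begin{proposition}\label{prop:symbol}
There is a homomorphism $\lambda:K_2(S)\to O$ with
$$\lambda\{f,g\}=\sum_{i+j=p}j\,\ell_i(f)\ell_j(g)-\varepsilon(f)\ell_1(g)^p+\varepsilon(g)\ell_1(f)^p.$$
\end{proposition}
\begin{proof}
The right side is bimultiplicative. By (K4), it suffices to show that it vanishes when $f+g=1$. Write $f=(a,c)+\tau$ and $g=(b,d)-\tau$, where $\tau=\tau_1t+\cdots$ is a polynomial without constant term. The equation $(a,c)+(b,d)=1$ gives $c+d=C(a,b)$.

The sum in the formula is the coefficient of $t^{p-1}$ in
$$L(\tau/a)\,\frac{d}{dt}L(-\tau/b)=\sum_{i,j=1}^{p-1}\frac{(-1)^i}{i\,a^ib^j}\,\tau^{i+j-1}\frac{d\tau}{dt}.$$
The terms with $i+j<p$ are derivatives of polynomials, so they contain no $t^{p-1}$. The terms with $i+j>p$ are divisible by $t^p$. Since $\frac1p\binom pi\equiv(-1)^{i-1}/i$, the coefficient equals
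$$\tau_1^p\sum_{i=1}^{p-1}\frac{(-1)^i}{i\,a^ib^{p-i}}=-\frac{\tau_1^p\,C(a,b)}{a^pb^p}.$$
We have $\ell_1(f)=\tau_1/a$ and $\ell_1(g)=-\tau_1/b$. So the other two terms add up to $\tau_1^p(c+d)/(a^pb^p)$, and the total is zero.
\end{proof}

For a matrix $X$ over $O$, put $z_X:=1+V(X)$. It commutes with every matrix $g=1+g_1t+\cdots$ over $S$, and $\det z_X=1+V(\tr X)$.

\begin{lemma}\label{lem:commutator}
Let $n\geq3$, let $X\in\Mat_n(O)$ have trace zero, and let $g=1+g_1t+\cdots\in\SL_n(S)$. Then
$$\lambda(z_X\star g)=-\tr\big(Xg_1^{(p)}\big).$$
\end{lemma}
\begin{proof}
Both sides are homomorphisms in $X$ and in $g$. Both are invariant under simultaneous conjugation by $\SL_n(\Z)$. Conjugating $\diag(c,0,-c,0,\dots)$ by $1+E_{21}$ adds $cE_{21}$ to it, so the conjugates of traceless diagonal matrices generate all traceless matrices additively. We may therefore assume that $X$ is diagonal.

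By Gaussian elimination, $g$ is a product of elementary matrices $1+aE_{ij}$ with $a\in tS$ and a diagonal matrix congruent to $1$ modulo $t$. For an elementary factor, the right side is zero. The left side is also zero, by (K2) and $aV(O)=0$. For a diagonal factor, the claim follows from (K1), since $\lambda\{1+V(c),1+at+\cdots\}=-ca^p$.
\end{proof}

We regard $b\in\GL_r(S)$ as the element $\diag(b,\det b^{-1})$ of $\SL(S)$, and we write $\hat b$ for any lift to $\St(S)$. For a flag $F$ of $W_2(O)^r$, put $N_F:=1+\n(F)\otimes S\subset\SL_r(S)$.

\begin{lemma}\label{lem:unipotent}
There are homomorphisms $\iota_F:N_F\to\St(S)$, lifting the inclusions, such that
\begin{enumerate}
\item $\iota_{bF}(bgb^{-1})=\hat b\,\iota_F(g)\,\hat b^{-1}$ for $b\in\GL_r(W_2(O))$;
\item $\iota_F=\iota_{F'}$ on $N_F\cap N_{F'}$ whenever $F$ and $F'$ are split by a common basis.
\end{enumerate}
\end{lemma}
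\begin{proof}
For a coordinate flag $F$, let $\widehat N_F$ be generated by the $x_{ij}(a)$ with $E_{ij}\in\n(F)$. By (K2) and (K3), it maps isomorphically onto $N_F$. Let $\iota_F$ be the inverse.

Suppose that $F$ and $bF$ are both coordinate flags. We claim that $\hat b\widehat N_F\hat b^{-1}=\widehat N_{bF}$. Since $W_2(O)$ is local, $b$ is a monomial matrix times a product of elementary matrices $1+cE_{ij}$ that stabilize $F$. The monomial factor is covered by (K2). For the other factors we have $E_{ji}\notin\n(F)$, so the Steinberg relations show that $x_{ij}(c)$ normalizes $\widehat N_F$. This proves the claim.

Every flag is a translate of a coordinate flag, so (1) now defines $\iota_F$ unambiguously for all $F$. In (2), we may assume that $F$ and $F'$ are coordinate flags. Then $N_F\cap N_{F'}$ is generated by the matrices $1+aE_{ij}$ that it contains, and both maps send these to $x_{ij}(a)$.
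\end{proof}

\subsection{Wall-crossing factors}\label{sec:walls}

Let $\Gamma$ be a planar flag system and let $x\in\M(\Gamma)(k)$, with $k$ algebraically closed of characteristic $p$. Let $P$ be the completed local ring of $U_W$ at $x$, and let $I\subset P$ be the ideal of $\M(\Gamma)$. We treat two cases at once:
\begin{enumerate}
\item[(I)] $O=P/\bar I$;
\item[(II)] $p=2$ and $O=k$.
\end{enumerate}
Let $(F_\rho,b_\sigma)$ be the tautological $O$-point of $\M(\Gamma)$. The homomorphism $\psi$ of \eqref{eqn:psi} lifts it to a point $(\widetilde F_\rho,\tilde b_\sigma)$ of $U$ over $W_2(O)$. For each wall $w$, put $\widetilde F_w:=\tilde b_{\sigma(w)}C_w$. The flags $\widetilde F_w$ and $\widetilde F_{\rho(w)}$ both lift $F_{\rho(w)}$, so we can choose $X_w\in\Mat_r(O)$ with
\begin{equation}\label{eqn:X}
\widetilde F_w=z_{X_w}\widetilde F_{\rho(w)}.
\end{equation}
Fix $h\in I$ whose partial derivatives all vanish in $O$.

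\begin{lemma}\label{lem:cycle}
There are matrices $n_w\in\n(F_{\rho(w)})$ whose sum over the walls at any vertex is zero, and such that
$$\delta(h)=\sum_w\tr\big(X_wn_w^{(p)}\big)\quad\text{in }O.$$
\end{lemma}
\begin{proof}
The ideal $I$ is generated by the pullbacks of the ideals of the diagonals in $\Fl_{\rho(w)}\times\Fl_{\rho(w)}$. Their conormal modules give a surjection $\bigoplus_w\n(F_{\rho(w)})\to I\otimes_PO$. Let $(n_w)$ be a preimage of $h\otimes1$.

Let $O'\to O$ be a surjection whose kernel $J$ has square zero. Let $\psi':P\to O'$ lift $P\to O$, and let $(F'_\rho,b'_\sigma)$ be the corresponding point of $U$. If $b'_{\sigma(w)}C_w=(1+Y_w)F'_{\rho(w)}$ with $Y_w\in\Mat_r(J)$, then by construction
\begin{equation}\label{eqn:conormal}
\psi'(h)=\sum_w\tr(n_wY_w)\in J.
\end{equation}

First take $O'=O[\epsilon]/(\epsilon^2)$, and multiply $b_\sigma$ and $F_\rho$ on the left by arbitrary matrices $1+\epsilon\alpha_\sigma$ and $1+\epsilon\alpha_\rho$. Then $Y_w=\epsilon(\alpha_{\sigma(w)}-\alpha_{\rho(w)})$, and $\psi'(h)=0$ by the assumption on $h$. This gives the condition at the vertices. Taking $\psi'=\psi$ and $Y_w=V(X_w)$ gives the formula for $\delta(h)$.
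\end{proof}

We call the components of the complement of the graph \emph{chambers}. Let $l(w)$ and $r(w)$ be the chambers on the left and on the right of $w$; they may coincide.

\begin{proposition}\label{prop:factors}
There are matrices $A_c,A_\sigma\in\GL_r(O[t]/(t^p))$, congruent to $1$ modulo $t$ and indexed by the chambers and the white vertices, with the following properties.
\begin{enumerate}
\item $A_{\sigma(w)}^{-1}A_c\in1+\n(F_{\rho(w)})[t]$ for every wall $w$ and $c\in\{l(w),r(w)\}$.
\item The \emph{wall-crossing factor} $\Theta_w:=A_{r(w)}^{-1}A_{l(w)}$ has the form $1+n_wt+\cdots$.
\item $\det A_c=1$ for every chamber $c$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:cycle}, $\sum n_w[w]$ is a $1$-cycle with coefficients in $\Mat_r(O)$. Since $H_1(S^2)=0$, there are matrices $a_c\in\Mat_r(O)$ with
$$n_w=a_{l(w)}-a_{r(w)}.$$

Fix a white vertex $\sigma$ and indices $i,j$. The $(i,j)$ entry of $b_\sigma^{-1}a_cb_\sigma$ does not change when we cross a wall $w$ at $\sigma$ with $E_{ij}\notin\n(C_w)$. By convexity these walls are consecutive, so all the chambers next to them give the same entry. Take this common value as the $(i,j)$ entry of $b_\sigma^{-1}a_\sigma b_\sigma$, or take zero if there is no such wall. This defines $a_\sigma\in\Mat_r(O)$ with
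\begin{equation}\label{eqn:null}
b_\sigma^{-1}(a_c-a_\sigma)b_\sigma\in\n(C_w)\qquad\text{for }\sigma=\sigma(w),\ c\in\{l(w),r(w)\}.
\end{equation}
In case (II) we have $t^2=0$, and the matrices $A_c=1+a_ct$ and $A_\sigma=1+a_\sigma t$ satisfy (1) and (2).

Consider case (I). The matrices $a_c$ of the chambers around a black vertex $\rho$ are congruent modulo $\n(F_\rho)$. Let $a_\rho$ be one of them. By \eqref{eqn:null},
$$\big((1+\epsilon a_\rho)F_\rho,\ (1+\epsilon a_\sigma)b_\sigma\big)$$
is an $O[\epsilon]/(\epsilon^2)$-point of $\M(\Gamma)$. Since $O$ is the completed local ring of $\M(\Gamma)_k$, this point gives a $k$-derivation $D:O\to O$ with $Db_\sigma=a_\sigma b_\sigma$. The map
$$y\mapsto y(t):=\sum_{j<p}\frac{t^j}{j!}D^jy$$
is a ring homomorphism $O\to O[t]/(t^p)$, and $\frac{d}{dt}y(t)=(Dy)(t)$. Here and below, differential equations are read modulo $t^{p-1}$. A linear differential equation with a given initial value has a unique solution modulo $t^p$.

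For a chamber or white vertex $v$, let $A_v$ be the solution of
$$\frac{dA_v}{dt}=a_v(t)A_v,\qquad A_v(0)=1.$$
Then (2) holds. By uniqueness, $b_\sigma(t)=A_\sigma b_\sigma$. With $w,\sigma,c$ as in \eqref{eqn:null}, put
$$H:=b_\sigma^{-1}A_\sigma^{-1}A_cb_\sigma=b_\sigma(t)^{-1}A_cb_\sigma.$$
It satisfies
$$\frac{dH}{dt}=\big(b_\sigma^{-1}(a_c-a_\sigma)b_\sigma\big)(t)\cdot H,\qquad H(0)=1.$$
The coefficient matrix lies in $\n(C_w)[t]$, because $\n(C_w)$ is defined by the vanishing of matrix entries. Solving recursively gives $H\in1+\n(C_w)[t]$, which is (1).

In both cases, (1) shows that adjacent chambers have the same value of $\det A_c$. Any two chambers are linked by a chain of adjacent ones. Multiplying all the $A_v$ on the left by a single $A_{c_0}^{-1}$ gives (3) and does not affect (1) or (2).
\end{proof}

\subsection{Main theorem}\label{sec:main}

We keep the notation of Section \ref{sec:walls}.

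\begin{proposition}\label{prop:vanishing}
In both cases \textup{(I)} and \textup{(II)}, $\delta(h)=0$ in $O$.
\end{proposition}
\begin{proof}
The matrices of Proposition \ref{prop:factors} are congruent to $1$ modulo $t$, so we may view them as matrices over $S$. For such a matrix, membership in $N_F$ depends only on the reduction of $F$ to $O$. In particular, $\Theta_w$ lies in both $N_{\widetilde F_{\rho(w)}}$ and $N_{\widetilde F_w}$. Lemma \ref{lem:unipotent} gives two lifts
$$\Theta_w^\bullet:=\iota_{\widetilde F_{\rho(w)}}(\Theta_w),\qquad\Theta_w^\circ:=\iota_{\widetilde F_w}(\Theta_w).$$
At any vertex, list the walls $w_1,\dots,w_m$ in the cyclic order for which $l(w_i)=r(w_{i+1})$. Then $\Theta_{w_1}\cdots\Theta_{w_m}=1$.

At a black vertex $\rho$, the path-ordered product $\Theta_{w_1}^\bullet\cdots\Theta_{w_m}^\bullet$ equals $1$, because $\iota_{\widetilde F_\rho}$ is a homomorphism.

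At a white vertex $\sigma$, put $H_i:=A_\sigma^{-1}A_{l(w_i)}$. By Proposition \ref{prop:factors}(1), it lies in $N_{\widetilde F_{w_i}}\cap N_{\widetilde F_{w_{i+1}}}$. These two flags are split by the basis $\tilde b_\sigma$, so by Lemma \ref{lem:unipotent}(2) they give the same lift $\widehat H_i$. Then $\Theta_{w_i}^\circ=\widehat H_{i-1}^{-1}\widehat H_i$, and so $\Theta_{w_1}^\circ\cdots\Theta_{w_m}^\circ=1$.

Now choose lifts $\widehat A_c\in\St(S)$, and define $\kappa_w^\bullet,\kappa_w^\circ\in K_2(S)$ by
$$\Theta_w^\bullet=\kappa_w^\bullet\,\widehat A_{r(w)}^{-1}\widehat A_{l(w)},\qquad\Theta_w^\circ=\kappa_w^\circ\,\widehat A_{r(w)}^{-1}\widehat A_{l(w)}.$$
Since $K_2(S)$ is central, the product of the $\kappa_w^\bullet$ around each black vertex is $1$. So is the product of the $\kappa_w^\circ$ around each white vertex. Every wall has one end of each colour, and therefore
$$\prod_w\Theta_w^\circ(\Theta_w^\bullet)^{-1}=\prod_w\kappa_w^\circ\cdot\prod_w(\kappa_w^\bullet)^{-1}=1.$$

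The matrix $z_{X_w}$ commutes with $\Theta_w$. By \eqref{eqn:X} and Lemma \ref{lem:unipotent}(1), we get $\Theta_w^\circ(\Theta_w^\bullet)^{-1}=z_{X_w}\star\Theta_w$. Our embedding in $\SL(S)$ extends $X_w$ by the diagonal entry $-\tr X_w$ and extends $n_w$ by zero. Applying $\lambda$ and using Lemmas \ref{lem:commutator} and \ref{lem:cycle}, we conclude that
$$0=\sum_w\lambda(z_{X_w}\star\Theta_w)=-\sum_w\tr\big(X_wn_w^{(p)}\big)=-\delta(h).$$
\end{proof}

\begin{theorem}\label{thm:main}
For every planar flag system $\Gamma$, the scheme $\M(\Gamma)$ is $\delta$-closed at every prime. The same holds for $\M(\Sigma,\Psi)$ when $\dim X_\Sigma\leq3$.
\end{theorem}
\begin{proof}
The first statement is case (I) of Proposition \ref{prop:vanishing}. The second follows by Lemmas \ref{lem:toric_system} and \ref{lem:invariance}.
\end{proof}

\begin{corollary}\label{cor:murphy}
Let $\dim X_\Sigma\leq3$ and let $p$ be a prime.
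\begin{enumerate}
\item No local ring of $\M(\Sigma,\Psi)$ is annihilated by $p$. Every generically reduced irreducible component dominates $\Spec\Z$.
\item The singularity type of $\Spec\Z[p^{1/p}]$ at the prime above $p$ does not occur on $\M(\Sigma,\Psi)$.
\item For $k$ algebraically closed of characteristic $p$, no $k$-point of $\M(\Sigma,\Psi)_k$ has the singularity type of $\Spec(A_p\otimes k)$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $p$ annihilates a local ring, it annihilates an open neighbourhood, and this neighbourhood has an $\overline{\F}_p$-point. That contradicts Theorem \ref{thm:main} and Proposition \ref{prop:consequences}(1). At the generic point of a generically reduced component the local ring is a field, which must then have characteristic zero. This proves (1).

By Proposition \ref{prop:consequences}(1), $\Spec\Z[p^{1/p}]$ is not $\delta$-closed in any neighbourhood of the prime above $p$. This proves (2).

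Two $k$-points of the same singularity type have completed local rings that become isomorphic after adjoining variables. So (3) follows from Lemma \ref{lem:invariance} and Proposition \ref{prop:consequences}(3).
\end{proof}

\begin{corollary}\label{cor:lift}
Let $\dim X_\Sigma\leq3$, let $k$ be a perfect field of characteristic $p$, and let $x\in\M(\Sigma,\Psi)(k)$. If $\M(\Sigma,\Psi)_k$ is smooth at $x$, or if $p=2$, then $x$ lifts to $W_2(k)$.
\end{corollary}
\begin{proof}
The lifts of $x$ are the solutions of a system of inhomogeneous linear equations over $k$. We may therefore assume that $k$ is algebraically closed. In the smooth case, apply Proposition \ref{prop:consequences}(2). If $p=2$, choose a point of $\M(\Gamma)$ above $x$, and apply case (II) of Proposition \ref{prop:vanishing} together with Lemma \ref{lem:pointwise}.
\end{proof}

\section{Examples and applications}\label{sec:app}

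\subsection{Examples}

We give two examples and one non-example.

\begin{example}
The moduli schemes in Theorem \ref{thm:main} need not be smooth. Take the fan of $\mathbb{P}^1\times\mathbb{P}^1$ and $r=3$. Let the four rays carry, in cyclic order, a point $P_1$, a line $L_1$, a point $P_2$ and a line $L_2$ of $\mathbb{P}^2$. Choose $\Psi$ so that neighbours are incident. The moduli scheme has two components, $\{P_1=P_2\}$ and $\{L_1=L_2\}$, and it is singular where they meet.
\end{example}

\begin{example}
Condition \eqref{eqn:delta} distinguishes between different kinds of wild ramification. The rings
$$W[[y]]/(y^p-p)\qquad\text{and}\qquad W[[y]]/((1+y)^p-1)$$
have the same reduction modulo $p$. The first violates \eqref{eqn:delta}. The second satisfies it. Indeed, by the proof of Lemma \ref{lem:invariance} we may use the Frobenius lift $1+y\mapsto(1+y)^p$. For $h=(1+y)^p-1$ we then have $\delta(h)=C(1,h)\in(h)$.
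\end{example}

\begin{example}
The sphere in Definition \ref{def:system} cannot be replaced by a torus. Take seven points and seven lines of $\mathbb{P}^2$ with the incidences of the Fano plane. Near the standard configuration over $\F_2$, the configuration scheme is annihilated by $2$. So it is not $\delta$-closed. Its incidence graph is the Heawood graph, which embeds in a torus. The step of our proof that fails is the construction of the matrices $a_c$ in Proposition \ref{prop:factors}.
\end{example}

\subsection{Applications}

Our first application follows directly from Theorem \ref{thm:main}. Let $G$ be a finite planar graph. Attach a flag scheme of $\Z^r$ to each vertex. Attach to each edge a \emph{relative position}, that is, the $\GL_r$-orbit of a pair of coordinate flags of the corresponding types. Let $\M_G$ be the scheme of tuples of flags that have these relative positions. The framed flag moduli of an $N$-graph on $S^2$ \cite{CZ} are of this form, with $G$ the dual graph.

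\begin{theorem}\label{thm:planar}
The scheme $\M_G$ is $\delta$-closed at every prime. The conclusions of Corollaries \ref{cor:murphy} and \ref{cor:lift} hold for it.
\end{theorem}
\begin{proof}
Colour the vertices of $G$ black and put a white vertex in the middle of each edge. Label the two halves of the edge by its pair of coordinate flags. The white vertices have valency two, so this is a planar flag system $\Gamma$. As in Lemma \ref{lem:toric_system}, the map $\M(\Gamma)\to\M_G$ is smooth and surjective. The proofs in Section \ref{sec:main} use nothing more.
\end{proof}

The second application needs a cohomological form of Lemma \ref{lem:commutator}. Let $\pi$ be a group, let $O$ be as in Section \ref{sec:symbol}, and let $\varrho:\pi\to\GL_r(O)$ be a representation. Write $\mathfrak{g}$ for its adjoint module and $\mathfrak{g}^{(p)}$ for that of $\varrho^{(p)}$. The obstruction to lifting $\varrho$ to $W_2(O)$ is a class $\ob(\varrho)\in H^2(\pi,\mathfrak{g}^{(p)})$.

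\begin{proposition}\label{prop:group}
Let $\varrho_t=(1+ut+\cdots)\varrho$ be a representation of $\pi$ over $O[t]/(t^p)$, so that $u\in Z^1(\pi,\mathfrak{g})$. Then
$$\tr\big(\ob(\varrho)\cup u^{(p)}\big)=0\quad\text{in }H^3(\pi,O).$$
\end{proposition}
\begin{proof}
Representations of rank one have Teichm\"uller lifts. Adding the summand $\det\varrho_t^{-1}$ and a trivial summand therefore does not change the class in question. So we may assume that $\varrho_t$ takes values in $\SL_n$ with $n\geq3$.

The kernel of the surjection $\SL_n(S)\to\SL_n(O[t]/(t^p))$ is $Z=\{z_X:\tr X=0\}$. Pulling this extension back along $\varrho_t$ gives a class $\beta\in H^2(\pi,Z)$, which maps to $\ob(\varrho)$.

Let $\widehat G$ be the central extension of $\SL_n(S)$ by $O$ obtained from $\St(S)$ and $\lambda$. By (K4), $\lambda$ vanishes on the image of $K_2(W_2(O))$. So $\widehat G$ splits over $\SL_n(W_2(O))$. In particular, the preimage $\widehat Z$ of $Z$ is the abelian group $Z\times O$.

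Every element of $\SL_n(S)$ is a product $gb$ with $g\equiv1$ modulo $t$ and $b\in\SL_n(W_2(O))$. By Lemma \ref{lem:commutator}, an element $\gamma\in\pi$ acts on $\widehat Z$ by
$$(z_X,c)\mapsto\Big(z_{\gamma X},\ c+\tr\big(\gamma X\cdot u(\gamma)^{(p)}\big)\Big).$$
Hence the connecting map $H^2(\pi,Z)\to H^3(\pi,O)$ of the sequence $0\to O\to\widehat Z\to Z\to0$ is, up to sign, the trace of the cup product with $u^{(p)}$. It kills $\beta$, because the extension $\widehat G$ lifts $\beta$ to $H^2(\pi,\widehat Z)$.
\end{proof}

\begin{theorem}\label{thm:3mfd}
Let $Y$ be a compact connected 3-manifold, possibly with boundary, and suppose that $Y$ is orientable or $p=2$. Then $\Hom(\pi_1Y,\GL_r)$ is $\delta$-closed at $p$. A representation of $\pi_1Y$ over a perfect field $k$ of characteristic $p$ lifts to $W_2(k)$ if it is a smooth point of $\Hom(\pi_1Y,\GL_r)_k$. If $p=2$, it always lifts.
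\end{theorem}
\begin{proof}
Triangulate $Y$ and order the vertices. Let $U$ be the product of one copy of $\GL_r$ for each edge. Let $\mathcal{R}\subset U$ be defined by the equations $\varrho_{01}\varrho_{12}\varrho_{02}^{-1}=1$, one for each triangle. A spanning tree identifies $\mathcal{R}$ with the product of $\Hom(\pi_1Y,\GL_r)$ and a power of $\GL_r$. Define $P$, $I$, $O$ and $h$ for $\mathcal{R}\subset U$ as in Section \ref{sec:walls}. As in Section \ref{sec:main}, it suffices to prove that $\delta(h)=0$ in $O$ in cases (I) and (II).

Let $\varrho$ be the tautological local system over $O$. The analogue of \eqref{eqn:conormal} gives a simplicial $2$-chain $n$ with coefficients in $\mathfrak{g}$. For every square-zero lift $\psi'$, the value $\psi'(h)$ is the trace pairing of $n$ with the cochain $\varrho'_{01}\varrho'_{12}(\varrho'_{02})^{-1}-1$. Over the dual numbers, these cochains run through all coboundaries, so $n$ is a cycle. Over $W_2(O)$, we get
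$$\delta(h)=\langle\ob(\varrho),n^{(p)}\rangle.$$
The manifold $Y$ is orientable over $\F_p$. By Poincar\'e--Lefschetz duality, $n$ is dual to a simplicial cocycle $u\in Z^1(Y,\partial Y;\mathfrak{g})$. Duality commutes with base change along the Frobenius of $O$, so
\begin{equation}\label{eqn:duality}
\delta(h)=\pm\big\langle\tr(\ob(\varrho)\cup u^{(p)}),[Y,\partial Y]\big\rangle.
\end{equation}

In case (II), put $\varrho_t=(1+ut)\varrho$. In case (I), $u$ defines a derivation $D$ of $O$ with $D\varrho_{01}=u_{01}\varrho_{01}$ on every edge, and we put $\varrho_t=\sum_{j<p}t^jD^j\varrho/j!$. In both cases, $\varrho_t$ is a local system over $O[t]/(t^p)$ with first-order term $u$. It does not depend on $t$ along $\partial Y$.

If $Y$ is closed, Proposition \ref{prop:group} shows that \eqref{eqn:duality} vanishes. Otherwise, extend $\varrho_t$ to the double of $Y$ by using $\varrho$ on the second copy. The first-order term of this extension is $u$ extended by zero. So the corresponding pairing on the double equals the one in \eqref{eqn:duality}, and it vanishes by Proposition \ref{prop:group}.
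\end{proof}

\begin{remark}
Take $Y=(S^1)^3$. Theorem \ref{thm:3mfd} says that any three commuting invertible matrices over $\F_2$ have commuting lifts to $\Z/4$. So the condition $d\geq4$ in the examples of \cite{DC} for $p=2$ is optimal. For $p\geq5$ the smoothness assumption cannot be dropped: the nontrivial unipotent representation of rank two of $\Z/p$, the fundamental group of a lens space, does not lift modulo $p^2$.
\end{remark}

\begin{remark}
Theorem \ref{thm:3mfd} also applies to finite groups that act freely on $S^3$. In particular, all mod $2$ representations of generalized quaternion groups lift modulo $4$. This should be compared with the study of liftable finite groups in \cite{KM}.

Alperin's argument for endotrivial modules \cite{Alp} gives an independent check. A faithful three-dimensional $\F_4[Q_8]$-module restricts to the centre as the sum of a free module and a trivial module. Its traceless endomorphisms therefore form a projective module. The only obstruction left is that of the determinant, which is zero. So this module lifts, and so does the underlying six-dimensional representation over $\F_2$.
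\end{remark}

\end{document}
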